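\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Le}{Lemma}
\newtheorem{St}[Le]{Proposition}
\newtheorem{Th}{Theorem}
\newtheorem{Rem}[Le]{Remark}

\begin{document}

\title{On Maz'ya's problem about oscillating symbols:\\ an elementary solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof that the Fourier multiplier with the symbol~$e^{i\lambda\varphi(\xi/|\xi|)}$ has norm~$O(|\lambda|^{d|1/2-1/p|})$ on~$L_p(\R^d)$ as~$|\lambda|\to\infty$, and that this exponent is optimal for every~$d\geq 2$.
\end{abstract}

\section{Setting}
This note concerns a question of Maz'ya~\cite[Section 4.2]{Mazya}. Given a smooth real-valued function~$\varphi$ on the unit sphere of~$\R^d$ and a real number~$\lambda$, define the operator~$A_\lambda$ by
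\begin{equation}
\widehat{A_\lambda f}(\xi) = e^{i\lambda\varphi(\xi/|\xi|)}\hat f(\xi),\qquad\text{where}\quad \hat f(\xi) = \int\limits_{\R^d} f(x)e^{-2\pi i\langle x,\xi\rangle}\,dx.
\end{equation}
How fast can the norm of~$A_\lambda$ on~$L_p$ grow with~$|\lambda|$? The answer is given by two results of Stolyarov~\cite{Stolyarov}, both of which we will reprove.

\begin{St}\label{Example}
For every~$d\geq 2$, one can find a smooth phase~$\varphi$ such that
\begin{equation}
\|A_\lambda\|_{L_p\to L_p}\geq C|\lambda|^{d|\frac12-\frac1p|},\qquad |\lambda|\geq 1,\quad 1<p<\infty,
\end{equation}
where~$C>0$ depends on~$d$ and~$p$ only.
\end{St}

\begin{Th}\label{Inequality}
For every~$d\geq 1$ and every smooth phase~$\varphi$,
\begin{equation}\label{Upper}
\|A_\lambda\|_{L_p\to L_p}\leq c|\lambda|^{d|\frac12-\frac1p|},\qquad |\lambda|\geq 1,\quad 1<p<\infty,
\end{equation}
where~$c$ depends on~$d$,~$p$, and~$\varphi$ only.
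\end{Th}

Maz'ya and Ha\u{\i}kin~\cite{MH} obtained~\eqref{Upper} with an extra logarithmic factor. In~\cite{Stolyarov}, the logarithm is removed by means of Seeger's endpoint multiplier theorem~\cite{Seeger1988} and interpolation of Hardy, Lorentz, and Besov spaces. Bulj and Kova\v{c}~\cite{BK} independently derived~\eqref{Upper} and the weak type bound~\eqref{Weak} below from Seeger's theorem on rough singular integrals~\cite{Seeger1996}, using spherical harmonics. None of these tools is needed. In Section~\ref{S3}, we obtain both bounds from Plancherel's theorem, the Calder\'on--Zygmund decomposition, and the simplest case of Marcinkiewicz interpolation. The argument is H\"ormander's classical one~\cite{Hormander} with two changes: the exceptional cubes are dilated~$|\lambda|$ times, and the height of the decomposition is multiplied by~$|\lambda|^{d/2}$. We borrow this way of balancing the parameters from the work of Sikora and Wright~\cite{SW} on imaginary powers of elliptic operators. Closely related multiplier theorems, in which every derivative of the symbol costs a large factor, were proved by Miyachi~\cite{Miyachi} with Hardy space methods.

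Proposition~\ref{Example} was established in~\cite{Stolyarov} by an asymptotic expansion of the kernel and, for even~$d$, in~\cite{BK} by spherical harmonics; see also~\cite{DPV} for~$d=2$. Bulj~\cite{Bulj} found a shorter proof, based on the stationary phase method and the implicit function theorem. It applies to generic phases, which we do not consider here. In Section~\ref{S2}, we play a uniform bound for~$A_\lambda f$ against the conservation of the~$L_2$ norm. This device is standard for the Schr\"odinger group; it is discussed in~\cite[Section 2]{Bulj} and set aside for lack of a uniform bound. Our observation is that for a suitable phase such a bound can be read off from an exact formula, in all dimensions at once.

The operator~$A_\lambda$ is unitary on~$L_2$, and its adjoint is~$A_{-\lambda} = JA_\lambda J$, where~$Jf(x) = \overline{f(-x)}$. Therefore, in both proofs we may and do assume that
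\begin{equation}
\lambda\geq 1\qquad\text{and}\qquad 1<p<2.
\end{equation}
The constants hidden in the sign~$\lesssim$ depend only on~$d$,~$p$,~$\varphi$, and the fixed auxiliary functions~$h$ and~$\Phi$ introduced below.

\section{Example}\label{S2}
\begin{proof}[Proof of Proposition~\ref{Example}]
Choose~$\varphi$ so that
\begin{equation}
\varphi\Big(\frac{\xi}{|\xi|}\Big) = 2\pi\,\frac{\xi_2}{\xi_1} + \pi\sum_{j=3}^d\frac{\xi_j^2}{\xi_1^2},\qquad \xi\in[1,2]^d.
\end{equation}
This is possible because the right hand side is homogeneous of order zero and smooth where~$\xi_1>0$: restrict it to the sphere and multiply by a cutoff. (For~$d=2$, the sum here and the product in~\eqref{Formula} are empty.) When~$\xi_1$ is frozen,~$A_\lambda$ acts as a shift in~$x_2$ and as the Schr\"odinger evolution in~$x_3,\ldots,x_d$.

Fix a non-zero Schwartz function~$h$ on the line with~$\hat h$ supported in~$[1,2]$. By the formula for the Fourier transform of a Gaussian, its Schr\"odinger evolution is
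\begin{equation}
u_t(y) := \int\limits_\R e^{\pi i t\eta^2 + 2\pi i y\eta}\,\hat h(\eta)\,d\eta = \frac{e^{\pi i/4}}{\sqrt t}\int\limits_\R e^{-\pi i (y-z)^2/t}\,h(z)\,dz,\qquad t>0,
\end{equation}
so~$|u_t|\leq t^{-1/2}\|h\|_{L_1}$. Put~$f(x) = h(x_1)h(x_2)\cdots h(x_d)$. Integrating with respect to~$\xi_2,\ldots,\xi_d$ in the Fourier inversion formula and writing~$s$ for~$\xi_1$, we get
\begin{equation}\label{Formula}
A_\lambda f(x) = \int\limits_1^2 e^{2\pi i x_1 s}\,\hat h(s)\,h\Big(x_2+\frac{\lambda}{s}\Big)\prod_{j=3}^d u_{\lambda/s^2}(x_j)\,ds.
\end{equation}
Each of the last~$d-2$ factors is~$O(\lambda^{-1/2})$, and the substitution~$v=\lambda/s$ gives
\begin{equation}
\int\limits_1^2\Big|h\Big(x_2+\frac{\lambda}{s}\Big)\Big|\,ds = \int\limits_{\lambda/2}^{\lambda}|h(x_2+v)|\,\frac{\lambda\,dv}{v^2}\leq\frac{4}{\lambda}\|h\|_{L_1}.
\end{equation}
Hence~$\|A_\lambda f\|_{L_\infty}\lesssim\lambda^{-d/2}$, and
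\begin{equation}
\|f\|_{L_2}^2 = \|A_\lambda f\|_{L_2}^2\leq\|A_\lambda f\|_{L_\infty}^{2-p}\,\|A_\lambda f\|_{L_p}^p\lesssim\lambda^{-\frac{d(2-p)}{2}}\|A_\lambda\|_{L_p\to L_p}^p\|f\|_{L_p}^p.
\end{equation}
Since~$f$ does not depend on~$\lambda$, this means~$\|A_\lambda\|_{L_p\to L_p}\gtrsim\lambda^{d(\frac1p-\frac12)}$.
\end{proof}

\section{Estimate}\label{S3}
Now~$\varphi$ is an arbitrary smooth phase. We will use the Calder\'on--Zygmund decomposition in its usual form.
\begin{Th}[see Theorem 5.3.1 in~\cite{Grafakos}]\label{CZ}
Let~$f\in L_1(\R^d)$ and~$H>0$. Then~$f = g+\sum_Q b_Q$, where~$Q$ runs through a family of disjoint cubes,~$b_Q = \big(f-\frac{1}{|Q|}\int_Q f\big)\chi_Q$, and
\begin{equation}
\sum_Q|Q|\leq\frac{\|f\|_{L_1}}{H},\qquad \|g\|_{L_2}^2\leq 2^dH\|f\|_{L_1},\qquad \sum_Q\|b_Q\|_{L_1}\leq 2\|f\|_{L_1}.
\end{equation}
\end{Th}
The functions~$b_Q$ are handled by the following lemma.
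\begin{Le}\label{Bad}
If~$b\in L_2(\R^d)$ has zero integral and vanishes outside the ball~$\{|x-x_0|\leq r\}$, then
\begin{equation}
\int\limits_{|x-x_0|>2\lambda r}|A_\lambda b(x)|\,dx\lesssim\lambda^{d/2}\|b\|_{L_1}.
\end{equation}
\end{Le}
\begin{proof}
We may take~$x_0=0$. Fix a non-negative function~$\Phi\in C_0^\infty(\R^d\setminus\{0\})$ with~$\sum_{j\in\Z}\Phi(2^{-j}\xi)=1$ for~$\xi\ne0$, and define the Schwartz functions~$K$ and~$K_j$ by
\begin{equation}
\hat K(\xi) = \Phi(\xi)e^{i\lambda\varphi(\xi/|\xi|)},\qquad K_j(x) = 2^{jd}K(2^jx).
\end{equation}
The symbol is invariant under dilations, so~$A_\lambda b = \sum_j K_j*b$ in~$L_2$. In particular,~$|A_\lambda b|\leq\sum_j|K_j*b|$ almost everywhere.

Let~$G$ stand for~$K$ or~$\nabla K$. The function~$\hat G$ is supported in a fixed compact set, and its derivatives of order~$n\leq d$ are~$O(\lambda^n)$. By Plancherel's theorem,~$\|G\|_{L_2}\lesssim1$ and~$\||x|^dG\|_{L_2}\lesssim\lambda^d$. Thus, by the Cauchy--Schwarz inequality,
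\begin{equation}\label{Kernel}
\int\limits_{|x|\leq R}|G|\lesssim R^{d/2}\qquad\text{and}\qquad\int\limits_{|x|>R}|G|\lesssim\lambda^dR^{-d/2},\qquad R>0.
\end{equation}
The choice~$R=\lambda$ shows that~$\|\nabla K\|_{L_1}\lesssim\lambda^{d/2}$. Since~$b$ has zero integral,
\begin{equation}\label{Low}
\|K_j*b\|_{L_1}\leq\|b\|_{L_1}\sup_{|y|\leq r}\|K_j(\cdot-y)-K_j\|_{L_1}\leq 2^jr\,\|\nabla K\|_{L_1}\|b\|_{L_1}\lesssim 2^jr\,\lambda^{d/2}\|b\|_{L_1}.
\end{equation}
On the other hand,~$|x|>2\lambda r$ and~$|y|\leq r$ imply~$|x-y|>\lambda r$, so the second bound in~\eqref{Kernel} yields
\begin{equation}\label{High}
\int\limits_{|x|>2\lambda r}|K_j*b|\leq\|b\|_{L_1}\int\limits_{|x|>2^j\lambda r}|K|\lesssim(2^jr)^{-d/2}\lambda^{d/2}\|b\|_{L_1}.
\end{equation}
It remains to sum two geometric series: use~\eqref{Low} when~$2^jr\leq1$ and~\eqref{High} when~$2^jr>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Inequality}]
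Let~$f\in L_1\cap L_2$ and~$t>0$. Apply Theorem~\ref{CZ} with~$H=\lambda^{d/2}t$, and let~$B_Q$ be the ball of radius~$\lambda\diam Q$ concentric with~$Q$. The series~$\sum_Qb_Q$ converges in~$L_2$, so~$|A_\lambda f|\leq|A_\lambda g|+\sum_Q|A_\lambda b_Q|$ almost everywhere. By Chebyshev's inequality, the unitarity of~$A_\lambda$, and Lemma~\ref{Bad},
\begin{equation}
\begin{split}
\big|\{|A_\lambda f|>t\}\big|&\leq\sum_Q|B_Q|+\frac{4}{t^2}\|A_\lambda g\|_{L_2}^2+\frac2t\sum_Q\,\int\limits_{\R^d\setminus B_Q}|A_\lambda b_Q|\\
&\lesssim\Big(\frac{\lambda^d}{H}+\frac{H}{t^2}+\frac{\lambda^{d/2}}{t}\Big)\|f\|_{L_1}.
\end{split}
\end{equation}
With our choice of~$H$, the three fractions in parentheses are equal. Consequently,
\begin{equation}\label{Weak}
\big|\{|A_\lambda f|>t\}\big|\lesssim\frac{\lambda^{d/2}}{t}\|f\|_{L_1}.
\end{equation}
Marcinkiewicz interpolation between~\eqref{Weak} and~$\|A_\lambda\|_{L_2\to L_2}=1$, written out in the appendix, gives
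\begin{equation}\label{Interpolated}
\|A_\lambda\|_{L_p\to L_p}\lesssim\big(\lambda^{d/2}\big)^{\frac2p-1} = \lambda^{d(\frac1p-\frac12)},
\end{equation}
as required.
\end{proof}

\begin{Rem}
If we removed only the doubled ball in Lemma~\ref{Bad}, the same estimates would give~$\lambda^{d/2}\|b\|_{L_1}$ for each~$j$ with~$1\leq2^jr\leq\lambda$, and we would lose a factor of~$\log\lambda$. Removing the larger balls costs nothing, because at the height~$\lambda^{d/2}t$ their total measure obeys the same bound as the other two terms.
\end{Rem}

\section{Appendix}
For completeness, we recall the standard computation that leads from~\eqref{Weak} to~\eqref{Interpolated}. Write~$N=\lambda^{d/2}$ and cut~$f\in L_1\cap L_2$ at the level~$Nt$. Applying~\eqref{Weak} to the large part and the~$L_2$ identity to the small part, we obtain
\begin{equation}
\big|\{|A_\lambda f|>2t\}\big|\lesssim\frac Nt\int\limits_{|f|>Nt}|f|+\frac1{t^2}\int\limits_{|f|\leq Nt}|f|^2.
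\end{equation}
Multiply by~$t^{p-1}$, integrate over~$t>0$, and change the order of integration:
\begin{equation}
\|A_\lambda f\|_{L_p}^p\lesssim\Big(\frac1{p-1}+\frac1{2-p}\Big)N^{2-p}\|f\|_{L_p}^p.
\end{equation}
This is~\eqref{Interpolated}, since~$L_1\cap L_2$ is dense in~$L_p$.

\begin{thebibliography}{99}

\bibitem{Bulj}
A.~Bulj, \emph{Generic norm growth of powers of homogeneous unimodular Fourier multipliers}, arXiv:2308.10582.

\bibitem{BK}
A.~Bulj and V.~Kova\v{c}, \emph{Asymptotic behavior of $L^p$ estimates for a class of multipliers with homogeneous unimodular symbols}, Trans. Amer. Math. Soc. \textbf{376} (2023), no.~7, 4539--4567.

\bibitem{DPV}
O.~Dragi\v{c}evi\'c, S.~Petermichl, and A.~Volberg, \emph{A rotation method which gives linear $L^p$ estimates for powers of the Ahlfors--Beurling operator}, J. Math. Pures Appl. (9) \textbf{86} (2006), no.~6, 492--509.

\bibitem{Grafakos}
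L.~Grafakos, \emph{Classical Fourier analysis}, third ed., Graduate Texts in Mathematics, vol.~249, Springer, 2014.

\bibitem{Hormander}
L.~H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. \textbf{104} (1960), 93--140.

\bibitem{Mazya}
V.~Maz'ya, \emph{Seventy five (thousand) unsolved problems in analysis and partial differential equations}, Integral Equations Operator Theory \textbf{90} (2018), no.~2, Paper No.~25.

\bibitem{MH}
V.~G. Maz'ya and Ju.~E. Ha\u{\i}kin, \emph{The continuity of singular integral operators in normed spaces}, Vestnik Leningrad. Univ. (1976), no.~1, 28--34.

\bibitem{Miyachi}
A.~Miyachi, \emph{On some Fourier multipliers for $H^p(\mathbb{R}^n)$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 157--179.

\bibitem{Seeger1988}
A.~Seeger, \emph{A limit case of the H\"ormander multiplier theorem}, Monatsh. Math. \textbf{105} (1988), 151--160.

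\bibitem{Seeger1996}
A.~Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. \textbf{9} (1996), 95--105.

\bibitem{SW}
A.~Sikora and J.~Wright, \emph{Imaginary powers of Laplace operators}, Proc. Amer. Math. Soc. \textbf{129} (2001), no.~6, 1745--1754.

\bibitem{Stolyarov}
D.~Stolyarov, \emph{On Fourier multipliers with rapidly oscillating symbols}, arXiv:2203.04881.

\end{thebibliography}

\end{document}
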